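\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\F{\mathbb{F}}
\def\U{\mathcal{U}}
\def\H{\mathcal{H}}
\def\P{\mathcal{P}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\AGaL}{\mathrm{A\Gamma L}}

\begin{document}

\title{Many new unitals, and rigid unitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q$ a power of two, we construct $2^{q^2-O(\log q)}$ pairwise
non-isomorphic unitals of order $q$. For every large prime power $q$
we construct exponentially many unitals of order $q$ with at most two
automorphisms. They are rigid unless $q\equiv 1\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{unital} of order $q$ is a $2$-$(q^3+1,q+1,1)$ design. It has
$q^2(q^2-q+1)$ blocks, $q^2$ of them through each point. We write
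$\nu(q)$ for the number of unitals of order $q$ up to isomorphism of
designs, and call a unital \emph{rigid} if its full automorphism
group is trivial. A general reference on unitals is~\cite{BE08}.

The classical examples are the Hermitian unitals, formed by the
points and secants of a Hermitian curve in $PG(2,q^2)$.
O'Nan~\cite{ON72} showed that they do not contain four blocks meeting
pairwise in six distinct points, now called an \emph{O'Nan
configuration}. Further infinite families are the Ree
unitals~\cite{HL66} and the unitals of Buekenhout~\cite{FB76} and
Metz~\cite{RM79}. Unitals inherited by Hall and Moulton planes were
studied in~\cite{KG87, SB96, KSS18}. Removing a block and attaching
it in a different way gave new examples in~\cite{GSV16, VM20b}; this
operation was named \emph{paramodification} in~\cite{MN21}. Many
unitals of orders $3$, $4$ and $5$ have been found by
computer~\cite{AB81, MN21, HBR25}.

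Much less is known about the number of unitals of large order. The
known unitals in $PG(2,q^2)$ depend on a bounded number of field
elements, so there are only polynomially many of them. Buekenhout's
construction works in exponentially many translation planes, but
unitals in different planes can be isomorphic as designs~\cite{KG87}.
To the best of our knowledge, two basic questions have remained open:
does $\nu(q)$ grow faster than every polynomial along the prime
powers, and are there rigid unitals of arbitrarily large order?

We answer both questions in the affirmative by proving the following.
\begin{itemize}
\item[(A)] \emph{For $q=2^e\ge 4$ there are more than
$2^{q^2}/(4e\,q^7)$ pairwise non-isomorphic resolvable unitals of
order $q$.}
\item[(B)] \emph{For every sufficiently large prime power $q$ there
are at least $2^{q/5-2}$ pairwise non-isomorphic unitals of order $q$
whose full automorphism group is trivial if $q\not\equiv 1\pmod 4$,
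and of order $2$ if $q\equiv 1\pmod 4$.}
\end{itemize}
We do not obtain rigid unitals for $q\equiv 1\pmod 4$. The unitals
in~(A) are constructed in Section~\ref{sec2}, by switching the
Hermitian unital on an arbitrary set of blocks through one point.
Statement~(B) is proved in Section~\ref{sec3}. Resolvability, groups
and block graphs are treated in Section~\ref{sec4}.

Throughout, $K=\F_q$, $F=\F_{q^2}$, $\bar x=x^q$, $N(x)=x\bar x$ and
$\Tr(x)=x+\bar x$. A \emph{circle} is a Baer subline of
$F\cup\{\infty\}$. The circles form the Miquelian inversive plane, a
$3$-$(q^2+1,q+1,1)$ design with full automorphism group
$\PGaL(2,q^2)$; see~\cite[Chapter~6]{PD68}. The circles through
$\infty$ come from the affine $K$-lines of $F$. The others have
equations $N(x-c)=r$, with \emph{centre} $c\in F$ and \emph{radius}
$r\in K^*$.

\section{Construction of the new unitals of even order}\label{sec2}

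Let $q=2^e\ge 4$. We take the Hermitian unital on the point set
\[
\P=\{\infty\}\cup\{(x,y)\in F^2\mid \Tr(y)=N(x)\}.
\]
For $x\in F$, the \emph{vertical} block $V_x$ consists of $\infty$
and the $q$ points with first coordinate $x$. The line $y=\bar cx+d$
meets $\P$ in the points with $N(x+c)=r$, where $r=N(c)+\Tr(d)$, and
gives a block if $r\ne0$. Since $\Tr$ vanishes on $K$, the maps
$\tau_k(x,y)=(x,y+k)$, $k\in K$, preserve $\P$.

Now let $S$ be any subset of $F$, with characteristic function
$\varepsilon_S\colon F\to\F_2$. The incidence structure $\U_S$ has
point set $\P$. Its blocks are the vertical blocks and the sets
\[
B_S(c,d)=\{(x,\,\bar cx+d+\varepsilon_S(x)\,r)\mid N(x+c)=r\},
\]
for all $c,d\in F$ with $r=N(c)+\Tr(d)\ne 0$. Thus the points of a
block that lie above $S$ are shifted by the radius of the circle
below the block. As in Seidel switching of graphs~\cite{vLS66}, a set
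and its complement have the same effect, because
$B_{F\setminus S}(c,d)=B_S(c,d+r)$. The $\tau_k$ are automorphisms of
$\U_S$. Above each circle in $F$ there are $q$ blocks, and they
partition the points above that circle.

To see that $\U_S$ is a unital, we only need to consider two points
$(x,y)$ and $(x',y')$ with $x\neq x'$. Put
\[
u=x+x',\quad n=N(u),\quad \delta=\varepsilon_S(x)+\varepsilon_S(x'),
\quad w=(y+y'+\bar xu)/n.
\]
Then $n\,\Tr(w)=N(x)+N(x')+\Tr(\bar xx')=n$, so $\Tr(w)=1$. Write the
unknown centre in the form $\bar c=\bar x+\bar uz$ with $z\in F$. We
have $N(x+c)=nN(z)$ and $N(x'+c)=nN(z+1)$. These are equal if and
only if $\Tr(z)=1$, and their common value is then
$r=n(z^2+z)\ne 0$. If $B_S(c,d)$ contains both points, then also
$y+y'=\bar cu+\delta r$, that is,
\begin{equation}\label{eqz}
w=z+\delta(z^2+z)=\left\{\begin{array}{ll} z, & \mbox{for } \delta=0,\\
z^2, & \mbox{for } \delta=1.\end{array}\right.
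\end{equation}
In either case there is exactly one solution $z$, and it has trace
$1$. This determines $c$ and $r$, and forces
$d=y+\bar cx+\varepsilon_S(x)r$. Conversely, this $d$ satisfies
$N(c)+\Tr(d)=N(x+c)=r$, and $B_S(c,d)$ contains both points. Hence
$\U_S$ is a unital of order $q$ for every $S$.

Next we decide the isomorphisms that fix $\infty$. Let
$\AGaL(1,q^2)$ be the group of maps $g(x)=ax^\sigma+b$ with
$a\in F^*$, $b\in F$ and $\sigma\in\Aut(F)$. We claim that
\emph{there is an isomorphism $\U_S\to\U_{S'}$ fixing $\infty$ if and
only if $S'$ or $F\setminus S'$ equals $g(S)$ for some
$g\in\AGaL(1,q^2)$.}

Given $g$, choose $h$ with $\Tr(h)=N(b)$. The collineation
\[
\gamma(x,y)=(ax^\sigma+b,\;N(a)y^\sigma+\bar b\,ax^\sigma+h)
\]
preserves $\P$ and satisfies
$\gamma\tau_k=\tau_{N(a)k^\sigma}\gamma$, while $g$ maps circles of
radius $r$ to circles of radius $N(a)r^\sigma$. Therefore $\gamma$ is
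an isomorphism $\U_S\to\U_{g(S)}$.

Conversely, let $\varphi\colon\U_S\to\U_{S'}$ fix $\infty$. It
permutes the vertical blocks, and so induces a permutation $g$ of $F$
preserving the circles not through $\infty$. Three elements of $F$
lie on such a circle exactly when they are not on an affine $K$-line.
Hence $g$ extends to an automorphism of the inversive plane fixing
$\infty$, and $g\in\AGaL(1,q^2)$. After replacing $S$ by $g(S)$ and
$\varphi$ by $\varphi\gamma^{-1}$, we may assume that $\varphi$ fixes
every vertical block. It remains to show that
$\varepsilon_S+\varepsilon_{S'}$ is constant.

An automorphism of $\U_S$ that fixes every vertical block maps each
of the other blocks to a block above the same circle. If it also
fixes a point $P\ne\infty$, then it fixes all blocks through $P$, and
so all points outside the vertical block of $P$. Repeating this with
another fixed point shows that it is the identity. It follows that
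the $\tau_k$ are the only automorphisms fixing every vertical block,
and the same holds for $\U_{S'}$. Consequently
$\varphi\tau_k=\tau_{\alpha(k)}\varphi$ for a permutation $\alpha$
of~$K$.

Take points $P$, $P'$ above distinct elements $x$, $x'$, and define
$\delta'$ from $S'$ as $\delta$ was defined from $S$. The blocks
$PP'$ and $\varphi(P)\varphi(P')$ lie above the same circle, so they
have the same parameter $z$. Replacing $P'$ by $\tau_k(P')$ adds
$k/n$ to $w$ in $\U_S$, and adds $\alpha(k)/n$ to $w$ in $\U_{S'}$.
Comparing the resulting changes of $z$ in~\eqref{eqz}, we get for all
$k\in K$
\[
\alpha(k)/n=\left\{\begin{array}{ll} k/n, & \mbox{for } \delta=\delta',\\
(k/n)^2, & \mbox{for } (\delta,\delta')=(0,1),\\
\sqrt{k/n}, & \mbox{for } (\delta,\delta')=(1,0).\end{array}\right.
\]
The function $\varepsilon_S+\varepsilon_{S'}$ takes some value twice,
so the first case occurs for some pair $x,x'$, and $\alpha$ is the
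identity. The other two cases would now give $t^2=t$ for all
$t\in K$, contrary to $q\ge 4$. Thus $\delta=\delta'$ for all pairs,
which proves the claim.

The group $\AGaL(1,q^2)$ has order $2e\,q^2(q^2-1)$. Hence the pairs
$(\U_S,\infty)$ fall into at least $2^{q^2}/(4e\,q^2(q^2-1))$
isomorphism classes of unitals with a distinguished point. One unital
accounts for at most $q^3+1$ of these classes. The number of pairwise
non-isomorphic unitals $\U_S$ is therefore at least
\begin{equation}\label{eqcount}
\frac{2^{q^2}}{4e\,q^2(q^2-1)(q^3+1)}>\frac{2^{q^2}}{4e\,q^7}.
\end{equation}
Together with the resolution given in Section~\ref{sec4}, this
proves~(A).

\section{Construction of the rigid unitals}\label{sec3}

In this section $q$ is a sufficiently large prime power of either
parity. We start from Buekenhout's unital~\cite{FB76} of a
nonsingular quadric in a multiply derived plane, and apply a
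paramodification to its block at infinity. The derivations destroy
all symmetries except a cyclic group of order $q+1$, and the
paramodification deals with this group.

\subsection*{The Hermitian unital}
Fix $\iota\in F^*$ with $\bar\iota=-\iota$, taking $\iota=1$ for even
$q$. Then $\omega(x,y)=(\bar xy-x\bar y)/\iota$ is a nondegenerate
alternating $K$-bilinear form on $F$. On the four-dimensional
$K$-space $V=F^2$ we have the hyperbolic quadratic form
$Q(x,y)=\omega(x,y)$. Let $X=\{v\in V\mid Q(v)=1\}$. We identify the
points at infinity of the affine plane $F^2$ with slopes
$m\in F\cup\{\infty\}$, and write $W_m$ for the line of slope $m$
through the origin. The singular vectors of $Q$ are those in the
subspaces $W_m$ with $m\in D_0=K\cup\{\infty\}$, and $\H=X\cup D_0$
is a Hermitian curve.

The closure of $X$ in $PG(4,q)$ is a parabolic quadric, whose points
and lines form the generalized quadrangle $Q(4,q)$. The affine
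$K$-lines contained in $X$ will be called \emph{short blocks}. They
are the affine parts of the blocks of $\H$ meeting $D_0$ in one
point. Choose $\theta$ with $\omega(1,\theta)=1$, and identify
$(x,y)\in V$ with the $K$-linear map $f\colon F\to F$ given by
$f(1)=x$, $f(\theta)=y$. Then $X$ is the set of maps preserving
$\omega$, and the short blocks are
\[
L(v,w)=\{f\in X\mid f(v)=w\},\qquad v,w\in F^*,
\]
where the pair $(v,w)$ is determined up to a common factor in $K^*$.

The $W_m$ form a regular spread $\Sigma_0$ of $V$. We use the
following facts from~\cite{RB69}. The reguli contained in $\Sigma_0$
are the sets $\{W_m\mid m\in D\}$ with $D$ a circle. Two regular
spreads with more than $q+1$ common members are equal. A
$K$-semilinear bijection of $V$ preserving $\Sigma_0$ is
$F$-semilinear.

\subsection*{The new unitals}
Let $\D$ be a set of $t$ pairwise disjoint circles, all disjoint from
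$D_0$, where $1\le t\le q/5+2$. Replace the regulus of each $D\in\D$
by its opposite regulus, and omit the regulus of $D_0$. This gives a
set $\Sigma$ of two-dimensional subspaces partitioning the
nonsingular vectors. Each $W\in\Sigma$ is anisotropic, so
$V=W\oplus W^\perp$. For $v\in W^\perp$ we have
\[
(v+W)\cap X=\{v+w\mid w\in W,\ Q(w)=1-Q(v)\}.
\]
This is the single point $v$ if $Q(v)=1$. Otherwise it is a conic
with $q+1$ points, which we call a \emph{long block}. Any two points
of $X$ are on exactly one long or short block.

A \emph{parallelism} is a colouring of the short blocks with $q+1$
colours such that the $q+1$ short blocks through any point of $X$
have distinct colours. For even $q$, choose $\kappa\in K^*$ of
absolute trace $0$ and put $R(w)=N(w)+\kappa\,\Tr(w)^2$. This
quadratic form has polar form $\omega$. It is anisotropic, because
$R(1)=1$ and $R(s+\theta)=s^2+s+N(\theta)+\kappa$ for $s\in K$, where
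$N(\theta)$ has absolute trace $1$. We give $L(1,w)$ the colour
$\infty$ and $L(s+\theta,w)$ the colour $s+R(w)$. The colours at a
point $(x,y)\in X$ are $\infty$ and
\[
s+R(sx+y)=s^2R(x)+R(y),\qquad s\in K,
\]
so they are distinct. For odd $q$ we use a parallelism of
M\"ohler~\cite{VM20b}. The colour of $L(v,w)$ is the subspace $Kv$ if
$\omega(v,w)$ is a square or zero, and $Kw$ otherwise. This is a
parallelism because each $f\in X$ permutes the subspaces $Kv$ for
which $\omega(v,f(v))$ is a nonsquare.

Add the colours as new points, add to each short block its colour,
and let the set $B_\infty$ of all colours be a block. Together with
the long blocks, this gives a unital of order $q$, which we denote by
$\U(\D)$.

Multiplication by $u\in F$ with $N(u)=1$ preserves $X$ and maps
$L(v,w)$ to $L(v,uw)$. We shall need that
\begin{equation}\label{eqscalar}
\begin{array}{c}
\mbox{\emph{$u$ permutes the colour classes if and only if}}\\
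\mbox{\emph{$u=1$, or $u=-1$ and $q\equiv1\pmod 4$.}}
\end{array}
\end{equation}
For even $q$, a class of finite colour contains a block
$L(s+\theta,w)$ for every $w\in F^*$. Hence
$R(w)+R(uw)=\kappa\,\Tr((1+u)w)^2$ must be constant on $F^*$, which
forces $u=1$. For odd $q$, the blocks $L(1,\lambda)$,
$\lambda\in K^*$, have the same colour. If $u\notin K$, their images
have both colours $K$ and $Ku$, so we must have $u=\pm1$. If $-1$ is
a square, it preserves every colour. If not, then $L(1,1)$ and
$L(1,\theta)$ have the same colour, but $L(1,-1)$ and $L(1,-\theta)$
do not.

\subsection*{Recognizing the block at infinity}
We show that \emph{$B_\infty$ is the only block of $\U(\D)$ not
contained in an O'Nan configuration.} An O'Nan configuration
containing $B_\infty$ would give a triangle in $Q(4,q)$, so there is
none. For the other blocks we use the following property of $\H$. Let
$\hat A$ be a block of $\H$, and call two points of
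$\H\setminus\hat A$ \emph{linked} if the line joining them meets
$\hat A$.

\emph{Given $b\in\H\setminus\hat A$, for all but at most one of the
points $c\ne b$ not linked to $b$, there are at least $q-1$ points
$z$ linked to both. The lines $bz$ are pairwise distinct, and so are
the lines $cz$.}

Since the unitary group is transitive on blocks, we may take
$\hat A=D_0$. Then linked means collinear in $Q(4,q)$. In the
quadrangle, $b$ and $c$ have $q+1$ pairwise noncollinear common
neighbours, one on each line through $b$ and one on each line through
$c$. If $c\ne -b$, the vectors $b$ and $c$ are independent over $K$.
The common neighbours at infinity then lie on the projective line
$\langle b,c\rangle^\perp$, so there are at most two of them. This
proves the property.

Call a long block \emph{new} if its subspace $W$ is not in
$\Sigma_0$. Call the remaining blocks other than $B_\infty$
\emph{old}. Every point $a\in X$ is on an old block. It is also on a
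new block, because at most one $W\in\Sigma$ lies in $a^\perp$. So it
suffices to find an O'Nan configuration through an old block $A$ and
a new block $Y$ that meet in a point $a\in X$.

Let $\hat A$ be the block of $\H$ with the same affine points as $A$,
and let $D\in\D$ be the circle from which $Y$ arises. Lines of the
plane $F^2$ meet $Y$ in at most two points, and a line joining two
points of $Y$ has its slope in $D$. A point $b\in Y\setminus\{a\}$ is
not on the line of $\hat A$, so it projects $\hat A$ onto a circle
$C_b$ of slopes. The slope of $ab$ lies in $C_b\cap D$. Hence $C_b$
differs from $D_0$ and from all circles in $\D\setminus\{D\}$.

Moreover, $C_b=D$ holds for at most two points $b$. If $\hat A$ meets
$D_0$ it never holds, because then $C_b$ meets $D_0$. Otherwise the
line of $\hat A$ has a point at infinity $o$ lying neither in
$\hat A$ nor in $D$. Let $o'$ and $o''$ be the conjugates of $o$ with
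respect to the Baer sublines $\hat A$ and $D$. Projection from $b$
fixes $o$, so if it maps $\hat A$ to $D$, it maps $o'$ to $o''$. Thus
$b$ is on the line $o'o''$, which contains at most two points of $Y$.

Choose $b\in Y\setminus\{a\}$ with $C_b\ne D$. As
$|C_b\cap D|\le2$, at most two points of $Y$ are linked to $b$. So we
can choose $c\in Y\setminus\{a,b\}$ with $C_c\ne D$, not linked to
$b$, such that at least $q-1$ points $z$ are linked to both. The
slopes of the lines $bz$ are distinct points of $C_b$. At most
$2(t+1)$ of them lie on $D_0$ or on a circle of $\D$, and the same is
true for the lines $cz$. Since $q-1>4(t+1)$, there is a $z$ for which
both $bz$ and $cz$ carry old long blocks. These two blocks are
distinct, as $b$ and $c$ are not linked. They meet each other in
$z\notin A$, they meet $Y$ in $b$ and $c$, and they meet $A$ in
affine points. No three of the four blocks $A$, $Y$, $bz$, $cz$ are
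concurrent, so they form an O'Nan configuration.

\subsection*{Isomorphisms}
Let $G$ be the stabilizer of $D_0$ in $\PGaL(2,q^2)$. We now show
that \emph{every isomorphism $\varphi\colon\U(\D)\to\U(\D')$ is given
on $X$ by an $F$-semilinear map, whose action on slopes is an element
of $G$ taking $\D$ to $\D'$.}

By the previous step $\varphi$ preserves $B_\infty$, so it permutes
$X$ and the short blocks. These determine the whole quadrangle
$Q(4,q)$; compare~\cite{VM20a}. Indeed, two disjoint short blocks
have the same point at infinity in $Q(4,q)$ if and only if no short
block meets both, since two skew lines of the quadrangle have $q+1$
transversals and at most two of them pass through the two points at
infinity. Two points at infinity are collinear if and only if no
point of $X$ is collinear with both, since a noncollinear pair has
only two of its $q+1$ common neighbours at infinity.

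Thus $\varphi$ extends to an automorphism of $Q(4,q)$. Every such
automorphism is induced by a collineation of $PG(4,q)$;
see~\cite{HVM98}. This collineation fixes the hyperplane at infinity.
It also fixes the origin, which is the pole of that hyperplane for
odd $q$ and the nucleus of the quadric for even $q$. Hence $\varphi$
is given by a $K$-semilinear map of $V$.

Each $W\in\Sigma$ is the affine span of the long block $W\cap X$, so
$\varphi$ maps $\Sigma$ onto the corresponding set $\Sigma'$. The
regular spreads $\Sigma_0$ and $\varphi(\Sigma_0)$ therefore share at
least $q^2-q-2(q/5+2)(q+1)>q+1$ members. They must be equal, and
$\varphi$ is $F$-semilinear. Its action on slopes preserves $D_0$ and
maps the union of $\D$ onto the union of $\D'$. A circle not in $\D'$
has at most $2|\D'|<q+1$ points in the latter union, so $\D$ is
mapped to $\D'$.

\subsection*{Choosing the circles}
Given $j\le 3$ pairwise disjoint circles, there are
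$q^3/2^j+O(q^2)$ circles disjoint from all of them. To see this, let
$x_i(C)$ be the number of points that a circle $C$ shares with the
$i$th given circle. The numbers of circles through $0$, $1$, $2$ and
$3$ given points are $q^3+q$, $q^2+q$, $q+1$ and $1$. Hence
$\sum_C\prod_{i\in I}x_i(C)=q^3+O(q^2)$ for every
$I\subseteq\{1,\ldots,j\}$, and
\[
\sum_C\prod_{i=1}^j\bigl(2-x_i(C)\bigr)=q^3+O(q^2).
\]
The given circles and the $O(q^2)$ circles tangent to one of them
contribute $O(q^2)$ to this sum. Any other circle contributes $2^j$
if it is disjoint from all the given ones, and $0$ if not.

A circle disjoint from $D_0$ has an equation
$N\bigl((z-m)/(z-\bar m)\bigr)=\rho$ with
$\rho\in K\setminus\{0,1\}$ and $m\notin D_0$. The pair
$\{m,\bar m\}$ is the unique pair of points conjugate with respect to
both circles~\cite{RB69}, and we say that it \emph{carries} the
circle. There are $(q^2-q)/2$ pairs, each carrying $q-2$ circles, and
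$G$ respects this relation.

Choose such a circle $D_1$ with $\rho\ne-1$. By the case $j=2$, there
is a circle $D_2$ disjoint from $D_0$ and $D_1$ and carried by a
different pair. Let $G_0$ be the stabilizer of $\{D_1,D_2\}$ in $G$.
It permutes the four points of the two carrying pairs, so
$|G_0|\le 24\,|\Aut(F)|=O(\log q)$. It does not contain the map
$z\mapsto\bar z$, which fixes every pair and inverts $\rho$.

A nontrivial element of $\PGaL(2,q^2)$ fixes at most $q+1$ points. If
$g\in G_0\setminus\{1\}$ fixes the pair $\{m,\bar m\}$, then $m$ is
fixed by $g$ or by $z\mapsto\overline{g(z)}$. Hence $g$ fixes at most
$2(q+1)$ pairs. Discard all pairs fixed by a nontrivial element of
$G_0$, and the pairs carrying $D_1$ and $D_2$. The discarded pairs
carry $O(q^2\log q)$ circles. By the case $j=3$, the remaining pairs
carry $q^3/8-O(q^2\log q)$ circles disjoint from $D_1$ and $D_2$.
Therefore one of them, say $M$, carries at least $q/5$ such circles.
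Fix $\lfloor q/5\rfloor$ of these, and for any set $\T$ of at least
two of them put
\[
\D_\T=\T\cup\{D_1,D_2\}.
\]

Suppose that $g\in G$ maps $\D_\T$ to $\D_{\T'}$. In both sets, $M$
is the only pair carrying more than one circle. Hence $g$ fixes $M$
and lies in $G_0$, so $g=1$ and $\T=\T'$. The unitals $\U(\D_\T)$ are
thus pairwise non-isomorphic, and there are at least $2^{q/5-2}$ of
them.

Finally, an automorphism of $\U(\D_\T)$ is determined by its action
on $X$, where it is an $F$-semilinear map fixing every slope. It is
therefore multiplication by some $u\in F$, and $N(u)=1$ because $X$
is preserved. By~\eqref{eqscalar}, either $u=1$, or $u=-1$ and
$q\equiv 1\pmod4$. In the latter case $u$ does give an automorphism.
This completes the proof of~(B).

\section{Properties of the new unitals}\label{sec4}

All the unitals $\U_S$ are resolvable. For $c\in F$, the $q-1$
circles with centre $c$ partition $F\setminus\{c\}$. Hence $V_c$ and
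the blocks above these circles partition $\P$, and every block
belongs to exactly one of the $q^2$ partitions obtained in this way.
The bound~\eqref{eqcount} gives more than $7\cdot10^{11}$ resolvable
$2$-$(513,9,1)$ designs and more than $10^{67}$ resolvable
$2$-$(4097,17,1)$ designs. Adding one element $x$ to $S$ changes only
incidences with points of $V_x$, so it is a paramodification. Thus
every $\U_S$ lies in the paramodification class of the Hermitian
unital, in the sense of~\cite{MN21}.

By Section~\ref{sec2}, the stabilizer of $\infty$ in $\Aut(\U_S)$ has
the normal subgroup $\{\tau_k\mid k\in K\}$, and the quotient is the
stabilizer of $\{S,F\setminus S\}$ in $\AGaL(1,q^2)$. For $q=4$ and
$|S|=1$ this gives order $240$, which agrees with the group order of
one of the unitals found by computer in~\cite{VM20b}. A nontrivial
element of $\AGaL(1,q^2)$ has at most $(q^2+q)/2$ cycles on $F$.
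Hence, for almost all $S$ as $q\to\infty$, the stabilizer of $\infty$
consists of the $\tau_k$ alone.

The block graph of a unital of order $q$, in which blocks are
adjacent if they meet, is strongly regular with parameters
\[
srg\bigl(q^2(q^2-q+1),\,(q+1)(q^2-1),\,2q^2-2,\,(q+1)^2\bigr).
\]
De Boeck~\cite{DB15} proved that for $q\ge3$ its only cliques of size
$q^2$ are the sets of blocks through a point. The graph therefore
determines the unital and has the same automorphism group. So the
unitals counted in~(A), and those counted in~(B), have pairwise
non-isomorphic block graphs. The latter graphs are rigid when
$q\not\equiv1\pmod4$.

\end{document}
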